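\documentclass[a4paper, 12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hmargin=2.25cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title[Central random walks, cut-off and limit profiles]{Central random walks on free quantum groups: cut-off and limit profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathbb{E}}
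\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\msc}{\mu_{\mathrm{sc}}}
\renewcommand{\O}{\mathcal{O}}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for cut-off which applies to every central random walk on the free unitary quantum groups, and to every central random walk on the free wreath product of an arbitrary group dual by the quantum permutation groups. We also compute limit profiles on the whole real line, including the region where absolute continuity fails. This covers all mixtures of reflections, the walks introduced by A. Freslon and the Brownian motions introduced by J. Delhaye.
\end{abstract}

\maketitle

\section{Introduction}

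The first cut-off theorems on infinite compact quantum groups are due to A. Freslon \cite{Fre19, Fre18}. In \cite{Fre18}, a cut-off at $N\ln(N)/\tau$ is obtained for a family of states $\varphi_{N-\tau,\nu}$ on the free unitary quantum group $U_N^+$, and for similar states on the free wreath products $\widehat{\Gamma}\wr_*S_N^+$ when $\Gamma$ is finite and $\tau>7/4$. One mixture of reflections, studied classically by U. Porod \cite{Por}, is also treated there. A. Freslon, L. Teyssier and S. Wang \cite{FTW} then computed complete limit profiles on $O_N^+$ and $S_N^+$, where the characters commute. J. Delhaye considered Brownian motions on $U_N^+$ \cite{Del24} and on the quantum reflection groups \cite{Del26}, where they do not. In both of these papers the profile is determined only on the half-line where the process is absolutely continuous, and a lower bound is given on the other half-line.

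Our first results concern $U_N^+$. Theorem \ref{thm:criterion} characterizes cut-off for an arbitrary sequence of central states. For a mixture of conjugacy classes with random trace $t$, the condition is simply a weak law of large numbers for $\ln(N/|t|)$ (Corollary \ref{cor:lln}). Theorem \ref{thm:profile} then gives the limit of the total variation distance, with no absolute continuity assumption. We deduce the complete profile of the walks of \cite{Fre18} and of the Brownian motions of \cite{Del24}. We also find that all central walks whose steps are close to the identity, in particular all mixtures of reflections, share a single profile.

Our second group of results concerns $\widehat{\Gamma}\wr_*S_N^+$. For every discrete group $\Gamma$ and every sequence of central states, cut-off is equivalent to a weak law of large numbers involving only the number of fixed points (Theorem \ref{thm:wreathcriterion}). For the walks of \cite{Fre18} we obtain the complete profile for all $\tau>0$ and all $\Gamma$ (Theorem \ref{thm:wreathprofile}), and the same result completes the profile of \cite{Del26}. When $\Gamma$ is infinite, the profile is the logistic function $1/(1+e^c)$. The two cut-off criteria need no hypothesis besides centrality, whereas the profile theorems do not cover every central walk.

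The proofs do not use the upper bound lemma of Diaconis and Shahshahani \cite{DS}, which requires a square-integrable density. Instead, we bound the absolutely continuous part of the walk from below. The starting point is that a convolution of central states is the restriction of a free product of completely positive maps in the sense of F. Boca \cite{Boc}, or of a conditionally free product \cite{BLS} in the scalar case. The use of free products to describe these walks comes from \cite{Fre18}, and the one-variable limit laws come from \cite{FTW}. A related result of \'E. Ricard \cite[Cor 4.3]{Ric} locates the free product as a direct summand of a conditionally free product.

Section \ref{sec:prelim} contains the estimates common to both families, the main one being Proposition \ref{prop:key}. Section \ref{sec:unitary} deals with $U_N^+$ and Section \ref{sec:wreath} with free wreath products.

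\section{Preliminaries}\label{sec:prelim}

\subsection{Total variation}

Let $\G$ be a compact quantum group of Kac type with Haar state $h$. Its \emph{central algebra} $\A\subset\O(\G)$ is spanned by the irreducible characters $\chi_\alpha$, of dimensions $d_\alpha$. A state $\varphi$ is \emph{central} if $\varphi(u^\alpha_{ij})=\delta_{ij}\varphi(\chi_\alpha)/d_\alpha$, and two central states satisfy
\begin{equation}\label{eq:conv}
(\varphi*\varphi')(\chi_\alpha)=\varphi(\chi_\alpha)\varphi'(\chi_\alpha)/d_\alpha .
\end{equation}
As in \cite{FTW}, $\|\varphi-h\|_{TV}$ is half the norm of $\varphi-h$ on the universal C*-algebra of $\G$. This extends the definition of \cite{Fre18} to non-normal states, and $\|\varphi^{*k}-h\|_{TV}$ is non-increasing in $k$. Central states factor through the conditional expectation onto $\A$. Hence their distance to $h$ can be computed on the closure of $\A$, and every state on that closure extends to a central state (see \cite[Sec 3.1]{FTW}).

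\begin{de}
The walks associated to states $\varphi_N$ have a \emph{cut-off} at $k_N\to\infty$ if, for every $\epsilon\in(0,1)$, the distance $\|\varphi_N^{*k}-h\|_{TV}$ tends to $1$ for $k=\lfloor(1-\epsilon)k_N\rfloor$ and to $0$ for $k=\lfloor(1+\epsilon)k_N\rfloor$.
\end{de}

Let $M$ be the von Neumann algebra generated by $\A$ in the GNS representation of $h$, with norm $\|\cdot\|_\infty$. A positive functional $\psi$ on $\A$ is \emph{bounded} if its GNS representation is. It then extends to a C*-completion $C$ of $\A$ mapping into $M$, and $M=\p C^{**}$ for a central projection $\p$. This gives the Lebesgue decomposition $\psi=h(f_\psi\,\cdot)+\psi_s$, with $f_\psi\in L^1(M)_+$ and $\psi_s(\p)=0$.

We write $\psi\geqslant h(f\,\cdot)$ if $\psi(x^*x)\geqslant h(fx^*x)$ for all $x\in\A$. Then $f_\psi$ is the largest such $f$, so it does not depend on $C$. It is additive in $\psi$. By Kaplansky's density theorem,
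\begin{equation*}
\D(\psi):=\sup\{h(p)-\psi(p) : p\in C,\ 0\leqslant p\leqslant1\}=h\big((1-f_\psi)_+\big)\geqslant 1-h(f_\psi).
\end{equation*}
For a central state, $\D(\psi)=\|\psi-h\|_{TV}$. The map $f\mapsto h((1-f)_+)$ is decreasing and $1$-Lipschitz on the self-adjoint part of $L^1(M)$.

\begin{lem}\label{lem:soft}
Let $\psi$ and $\psi_N$ be bounded positive functionals on $\A$.
\begin{enumerate}
\item If $\psi_N\to\psi$ pointwise, then $\liminf\D(\psi_N)\geqslant\D(\psi)$.
\item If $\psi(1)=1$, then $h(f_\psi)^{1/2}\leqslant\psi(x^*x)^{1/2}+\|1-x\|_\infty$ for all $x\in\A$.
\item If $m=m^*\in\A$ and $\psi(xm)=h(x)$ for all $x\in\A$, then $f_\psi=m^{-1}$ and $\psi_s(\,\cdot\,m)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the definition of $\D(\psi)$ we may restrict to $p=\min(1,x_+)$ with $x=x^*\in\A$. The spectral measure of $x$ under $\psi_N$ converges in moments to a compactly supported measure, hence weakly.

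(2) If $\xi$ is the GNS vector, then $h(f_\psi)^{1/2}=\|\p\xi\|\leqslant\|x\xi\|+\|\p(1-x)\xi\|$.

(3) The functional $\psi(\,\cdot\,m)$ has normal part $h(mf_\psi\,\cdot)$ and singular part $\psi_s(\,\cdot\,m)$.
\end{proof}

\subsection{One variable}

Let $\msc$ be the semicircle law on $[-2,2]$. Its orthonormal polynomials satisfy $P_0=1$, $P_1=s$ and $sP_n=P_{n+1}+P_{n-1}$. For $t>2$, define $q(t)\in(0,1)$ by $q(t)+q(t)^{-1}=t$. Then $q(t)\leqslant2/t$ and $P_n(t)=q(t)^{-n}(1-q(t)^{2n+2})/(1-q(t)^2)$. For $r>0$, the probability measure
\begin{equation}\label{eq:meixner}
\mu^r=(1+r^2-rs)^{-1}\msc+(1-r^{-2})_+\,\delta_{r+1/r}
\end{equation}
satisfies $\int P_n\,\dd\mu^r=r^n$ for all $n$ \cite[Lem 3.12]{FTW}.

Fix $\delta>2$. By \cite{DFY} (see also \cite{PV}), the central states of $SU_{q(\delta)}(2)$ are exactly the functionals acting on the $n$-th irreducible representation by the scalar $\int P_n\,\dd\mu/P_n(\delta)$, for a probability measure $\mu$ on $[-\delta,\delta]$. Since they are stable under convolution, each $\bt=(t_1,\dots,t_k)\in[0,\delta]^k$ determines a probability measure $\mu_\bt$ on $[-\delta,\delta]$ such that
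\begin{equation*}
\int P_n\,\dd\mu_\bt=g_n:=P_n(\delta)\prod_{j=1}^k\frac{P_n(t_j)}{P_n(\delta)} .
\end{equation*}
Its mean is $a=\delta\prod_j(t_j/\delta)$. We call $\bt$ \emph{$V$-split} if the indices can be partitioned into two sets $J_1,J_2$ with $\prod_{j\in J_i}(t_j/\delta)\leqslant1/V$ for $i=1,2$.

\begin{lem}\label{lem:one}
The following hold.
\begin{enumerate}
\item The variance of $\mu_\bt$ is at most $5$.
\item For each $\epsilon>0$ there is $V(\epsilon)$ such that, if $V\geqslant V(\epsilon)$, $\delta\geqslant2V$ and $\bt$ is $V$-split, then $\mu_\bt\geqslant\big((1+\epsilon)(1+a^2)-as\big)^{-1}\msc$.
\item If $\bt$ is $V$-split with $V\to\infty$, $\delta\geqslant 2V$ and $a$ bounded, then $g_n-a^n\to0$ for each $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The zeros of $P_n$ lie symmetrically in $(-2,2)$, so $P_n(t)/t^n$ is increasing and at most $1$ on $[2,\infty)$. Also $|P_n|\leqslant P_n(2)=n+1$ on $[-2,2]$. Therefore $|g_n|\leqslant\tilde a^n$, where $\tilde a=\delta\prod_j(\max(t_j,2)/\delta)$. Either $\tilde a=a$ or $\tilde a\leqslant2$, and the variance is $1+g_2-a^2$. This proves (1).

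For (2) and (3), it is enough to consider sequences of data with $V\to\infty$ along which either $a\to0$ or $a$ is bounded below. In the first case $\tilde a\leqslant\max(a,2/V)\to0$. Hence $\mu_\bt$ has density $\sum_ng_nP_n$ with respect to $\msc$, this density tends uniformly to $1$, and both claims follow.

Assume now that $a$ is bounded below. Put $a_i=\delta\prod_{j\in J_i}(t_j/\delta)$, so that $t_j\geqslant a_i\geqslant aV\to\infty$ for $j\in J_i$. With $q=q(\delta)$ and $q_j=q(t_j)\geqslant q$, we have $g_n=r^n\theta_n/\theta_0$, where
\begin{equation*}
r=\frac1q\prod_j\frac q{q_j},\qquad\theta_n=(1-q^{2n+2})\prod_j\frac{1-q_j^{2n+2}}{1-q^{2n+2}}\in(0,1].
\end{equation*}
The function $u\mapsto\ln q(e^u)$ is convex, which gives $Q_i:=q\prod_{j\in J_i}(q_j/q)\leqslant q(a_i)\leqslant2/(aV)$. Using $\sum(v_j-1)\leqslant\prod v_j-1$ for numbers $v_j\geqslant1$, we get, with $p=2n+2$,
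\begin{equation*}
1-\theta_n\leqslant q^p+\sum_j\frac{q_j^p-q^p}{1-q^p}\leqslant\frac{Q_1^p+Q_2^p}{1-q^2}\leqslant3\Big(\frac2{aV}\Big)^{2n+2}.
\end{equation*}
Thus $\theta_n\to1$ for each $n$. Since $g_1=a$, we get $r/a\to1$, and (3) follows.

On $[-2,2]$, the series $e=\sum_nr^n(1-\theta_n)P_n$ is eventually bounded by
\begin{equation*}
\frac{12}{a^2V^2}\sum_{n\geqslant0}(n+1)\Big(\frac8{aV^2}\Big)^n=o\Big(\frac1{1+a^2}\Big).
\end{equation*}
Comparing moments gives $\theta_0\mu_\bt=\mu^r-e\,\msc$. Set $u=(1+a^2-as)/(1+a^2)\in[0,2]$. By \eqref{eq:meixner}, the density of $(1+a^2)\mu_\bt$ is at least $(u+o(1))^{-1}-o(1)$, uniformly in $s$. This eventually exceeds $(u+\epsilon)^{-1}$, which is (2).
\end{proof}

\subsection{Free products}\label{sub:free}

Let $\Gamma$ be a discrete group and $\B=\C[s]*\C[\Gamma]$, with $s=s^*$. We denote by $h$ the free product of $\msc$ and of the canonical trace. The \emph{letters} are the polynomials $P_n=P_n(s)$ with $n\geqslant1$ and the \emph{group letters} $\gamma\neq e$. A \emph{word} is an alternating product of letters of the two kinds, possibly empty. The words form an orthonormal basis of $\B$. For a word $w$, let $|w|$ be its degree in $s$, let $\deg w\in\Gamma$ be the product of its group letters, and let $d_w$ be its value under $s\mapsto\delta$, $\gamma\mapsto1$.

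In Sections \ref{sec:unitary} and \ref{sec:wreath}, $(\A,h)$ will be a subalgebra of $(\B,h)$ whose irreducible characters are words $w$ of dimension $d_w$. Moreover, every central state will have a \emph{realization} $\varphi(x)=\langle\xi,\rho(x)\xi\rangle$, $x\in\A$, where $\rho$ is a $*$-representation of $\B$ and $Y=\rho(s)$ satisfies $0\leqslant Y\leqslant\delta$. Inner products are linear in the second variable.

Take realizations of $\varphi_1,\dots,\varphi_k$. Let $K$, $\xi$ and $\pi$ be the tensor products of the Hilbert spaces, of the vectors and of the representations of $\Gamma$. The operators $Y_1,\dots,Y_k$ commute on $K$. Define a linear map $\Phi:\B\to B(K)$, multiplicative along the letters of a word, by
\begin{equation*}
\Phi(\gamma)=\pi(\gamma),\qquad\Phi(P_n)=g_n(Y_1,\dots,Y_k).
\end{equation*}
By \eqref{eq:conv}, $\psi=\varphi_1*\dots*\varphi_k$ equals $\langle\xi,\Phi(\cdot)\xi\rangle$ on $\A$. We set $A=\Phi(s)=\delta\prod_j(Y_j/\delta)$. We write $K_V\subset K$ for the joint spectral subspace on which $(Y_1,\dots,Y_k)$ is $V$-split.

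For $x=\sum_ww\otimes x(w)$ in the algebraic tensor product $\B\otimes K$, put
\begin{equation*}
\|x\|_\Phi^2=\sum_{w,w'}\langle x(w),\Phi(w^*w')x(w')\rangle,\qquad\hat x(w)=\sum_{w'}\Phi(w')x(ww'),
\end{equation*}
where the last sum runs over the $w'$ such that the juxtaposition $ww'$ is a word. Call $w$ a \emph{root} if it is empty or ends with a group letter, and set $p_w=\sum_{n\geqslant1}P_n\otimes\hat x(wP_n)$ for each root. For $p\in\C[s]\otimes K$, let
\begin{equation*}
\var(p)=\|p\|_\Phi^2-\|\hat p(1)\|^2=\|p-1\otimes\hat p(1)\|_\Phi^2 .
\end{equation*}
This is non-negative because the measures $\mu_\bt$ are positive.

\begin{lem}\label{lem:variance}
We have $\|x\|_\Phi^2=\|\hat x(1)\|^2+\sum_{w\text{ root}}\var(p_w)$.
\end{lem}

\begin{proof}
Set $c(w,w')=\Phi(w^*w')-\Phi(w)^*\Phi(w')$. This vanishes if one of the words is empty, if their first letters are of different kinds, or if their first letters are distinct group letters. In the remaining cases, since $P_nP_m$ has constant coefficient $\delta_{nm}$ in the basis $(P_j)$,
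\begin{equation*}
c(\gamma w,\gamma w')=c(w,w'),\qquad c(P_nw,P_mw')=\Phi(w)^*c(P_n,P_m)\Phi(w')+\delta_{nm}c(w,w').
\end{equation*}
By induction, $c(w,w')$ is the sum of $\Phi(w_1)^*c(P_n,P_m)\Phi(w_1')$ over all factorizations $w=w_0P_nw_1$, $w'=w_0P_mw_1'$ with a common root $w_0$. Summing over $w$ and $w'$ gives the formula.
\end{proof}

In particular $\Phi$ is completely positive, as in \cite{Boc}. The same proof shows that $w\mapsto a^{|w|}\pi(\deg w)$ is positive for any $a\geqslant0$ and any character $\pi$ of $\Gamma$, by \eqref{eq:meixner}. All these maps satisfy $\|\Phi(w)\|\leqslant d_w$ for a suitable $\delta$. Products of words have non-negative coefficients, so $\|\Phi(y^*s^{2n}y)\|=O(\delta^{2n})$ for each $y\in\B$. Hence $\|s\|\leqslant\delta$ in the Stinespring representation, and all the functionals considered below are bounded.

In the next statement $\langle y,x\rangle=\sum_w\langle y(w),x(w)\rangle$. Operators on $K$ act on the second tensor factor, and $ys$ denotes right multiplication in the first one.

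\begin{prop}\label{prop:key}
Let $V\geqslant V(\epsilon)$, $\delta\geqslant2V$, $x\in\B\otimes K$ and $y\in\B\otimes K_V$. Assume that $y(w\gamma)=\pi(\gamma)^{-1}y(w)$ whenever $w\gamma$ is an initial segment, ending with the group letter $\gamma$, of a word in the support of $x$. Then
\begin{equation*}
2\re\langle y,x\rangle\leqslant\|x\|_\Phi^2+(1+\epsilon)\langle y,(1+A^2)y\rangle-\langle y,Ays\rangle-\sum_{w\neq1\text{ root}}\|y(w)\|^2 .
\end{equation*}
\end{prop}

\begin{proof}
Write $\mathcal E(y)=(1+\epsilon)\langle y,(1+A^2)y\rangle-\langle y,Ays\rangle$. For a root $w$, let $y_w=\sum_{n\geqslant0}P_n\otimes y(wP_n)$, so that $\mathcal E(y)=\sum_w\mathcal E(y_w)$. Lemma \ref{lem:one}(2), the inequality $2\re(\bar uv)\leqslant|v|^2/m+m|u|^2$ and the spectral theorem give
\begin{equation*}
2\re\langle y_w,p\rangle\leqslant\|p\|_\Phi^2+\mathcal E(y_w)\qquad(p\in\C[s]\otimes K).
\end{equation*}
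Take $p=p_w+1\otimes(y(w)-\hat p_w(1))$, for which $\|p\|_\Phi^2=\var(p_w)+\|y(w)\|^2$. We obtain
\begin{equation}\label{eq:ray}
2\re\big(\langle y_w,p_w\rangle-\langle y(w),\hat p_w(1)\rangle\big)\leqslant\var(p_w)+\mathcal E(y_w)-\|y(w)\|^2 .
\end{equation}
Next, $x(w)=\hat x(w)-\sum_\ell\Phi(\ell)\hat x(w\ell)$, where $\ell$ runs over the letters such that $w\ell$ is a word. Hence
\begin{equation*}
\langle y,x\rangle=\langle y(1),\hat x(1)\rangle+\sum_{w,\ell}\langle y(w\ell)-\Phi(\ell)^*y(w),\hat x(w\ell)\rangle .
\end{equation*}
The group letters contribute $0$ by assumption. For a given root $w$, the letters $P_n$ contribute $\langle y_w,p_w\rangle-\langle y(w),\hat p_w(1)\rangle$. It remains to add the inequalities \eqref{eq:ray} to $2\re\langle y(1),\hat x(1)\rangle\leqslant\|y(1)\|^2+\|\hat x(1)\|^2$ and to use Lemma \ref{lem:variance}.
\end{proof}

The last lemma of this section bounds the absolutely continuous part from above.

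\begin{lem}\label{lem:singular}
Consider one or two elements $c_i$ of the form $\gamma s\gamma'$, with $\gamma,\gamma'\in\Gamma$, such that $c_ic_i^*\in\A$. Set $H=\sum_i\Phi(c_i)\Phi(c_i)^*$. For $v\in K$ with $\|v\|\leqslant1$ and $R>0$, the functional $\psi_v=\langle v,\Phi(\cdot)v\rangle$ on $\A$ satisfies
\begin{equation*}
h(f_{\psi_v})^{1/2}\leqslant\|\one_{[0,R]}(H)v\|+\sqrt{50/R}.
\end{equation*}
\end{lem}

\begin{proof}
We work in the Stinespring space of $\Phi$, which contains $K$, and extend operators on $K$ by zero. The projection $\p$ acts on this space and commutes with $\A$, and $h(f_{\psi_v})=\|\p v\|^2$. We have $\|\p c_i\|^2=\|\p c_ic_i^*\|\leqslant\|s\|_\infty^2=4$. By Lemma \ref{lem:one}(1), $\|c_iu-\Phi(c_i)u\|^2\leqslant5\|u\|^2$ for all $u\in K$. Thus $\|\p\Phi(c_i)\|\leqslant2+\sqrt5<5$ and $\|\p H\p\|\leqslant50$. It follows that $\|\p\one_{(R,\infty)}(H)\|^2\leqslant50/R$.
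\end{proof}

\section{Free unitary quantum groups}\label{sec:unitary}

The algebra $\O(U_N^+)$ is the universal $*$-algebra generated by the entries of an $N\times N$ matrix $u$ such that $u$ and its transpose are unitary \cite{Wan}. Put $\chi=\sum_iu_{ii}$. For a finite sequence of signs $\sigma$ and an operator or scalar $T$, let $T^\sigma$ be the monomial obtained by replacing $+$ with $T$ and $-$ with $T^*$. Let $|\sigma|$ be the length of $\sigma$ and $\deg\sigma$ the sum of its signs.

By \cite{Ban}, the irreducible characters $\chi_\sigma$ are indexed by these sequences, and
\begin{equation}\label{eq:fusion}
\chi_\sigma\chi^{\pm}=\chi_{\sigma\pm}+\chi_{\sigma'}\ \text{ if }\sigma=\sigma'\mp,\qquad\chi_\sigma\chi^\pm=\chi_{\sigma\pm}\ \text{ otherwise}.
\end{equation}
Take $\Gamma=\Z$ with generator $z$, and $\delta=N$. Then $\chi\mapsto zs$ embeds $(\A,h)$ in $(\B,h)$. The character $\chi_\sigma$ is the word obtained from $(zs)^\sigma$ by replacing each maximal power $s^n$ with $P_n$ (see \cite[Prop 4.3]{VV} and \cite[Sec 3]{Fre18}).

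In the GNS representation of a central state, $\chi$ acts as an operator $T$ of norm at most $N$. After adding an infinite-dimensional zero summand, we may write $T=UY$ with $U$ unitary and $Y=|T|$. Then $z\mapsto U$, $s\mapsto Y$ is a realization. For a convolution of $k$ states we set
\begin{equation*}
Z=\Phi(\chi)=\pi(z)A=N^{1-k}\,T_1\otimes\dots\otimes T_k,\qquad H=Z^*Z+ZZ^* .
\end{equation*}
For the $k$-th power of one state we write $H_k$ and $A_k$, and we set $\PP(H_k\leqslant R)=\|\one_{[0,R]}(H_k)\xi^{\otimes k}\|^2$. The law of $H_k$ defined in this way depends only on the state.

For $t\in\C$ with $|t|\leqslant N$, let $\varphi_t$ be the central state which restricts to the $*$-homomorphism $\chi\mapsto t$ on $\A$. It is the uniform measure on the quantum conjugacy class of any unitary matrix of trace $t$. A \emph{mixture} is a state $\E\varphi_t$, where $t$ is random. It is realized on $L^2(\PP)$, with $T$ the multiplication by $t$. The state $\varphi_{N-\tau,\nu}$ of \cite{Fre18} is the mixture in which $t/(N-\tau)$ has law $\nu$ on the unit circle.

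\subsection{Upper bound}

For $\zeta\in\C$ we define elements of $\A$ by
\begin{equation*}
m_\zeta=1+2|\zeta|^2-\bar\zeta\chi-\zeta\chi^*,\qquad m_{\zeta,\epsilon}=m_\zeta+2\epsilon(1+|\zeta|^2).
\end{equation*}
Under $h$, the element $\chi$ is circular. Hence $m_\zeta$ is distributed as $1+b^2-bs$ with $b=\sqrt2|\zeta|$, and it is positive in $M$.

\begin{lem}\label{lem:unitarykey}
Let $0<\epsilon<1$, $V\geqslant V(\epsilon)$ and $N\geqslant2V$. Let $\psi$ be a convolution of central states and $K_V'=K_V\cap\pi(z)K_V$. For $x\in\A$ and $\eta\in\A\otimes K_V'$,
\begin{equation}\label{eq:unitarykey}
2\re\langle\eta,x\otimes\xi\rangle\leqslant\psi(x^*x)+\langle\eta,(1+2\epsilon+(1+\epsilon)H)\eta\rangle-2\re\langle\eta,Z^*\eta\chi\rangle .
\end{equation}
In particular:
\begin{enumerate}
\item if $v\in K_V'$, $\langle v,\xi\rangle=\|v\|^2$ and $\langle v,Hv\rangle\leqslant\epsilon^2\|v\|^2$, then $\psi\geqslant(1-8\epsilon)\|v\|^2h$;
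\item if $(|t_1|,\dots,|t_k|)$ is $V$-split and $\zeta=N\prod_j(t_j/N)$, then $\varphi_{t_1}*\dots*\varphi_{t_k}\geqslant h(m_{\zeta,\epsilon}^{-1}\,\cdot)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal W$ be the set of irreducible characters. It is disjoint from $\mathcal Wz$, because $|w|$ and $\deg w\in\Z$ have the same parity exactly on the first set. Put $y=\eta+\pi(z)^{-1}\eta z$, so that $y(wz)=\pi(z)^{-1}y(w)$ for $w\in\mathcal W$.

Let $w\gamma$ be an initial segment of a word of $\mathcal W$. Either $\gamma=z$ and $w\in\mathcal W$, or $\gamma=z^{-1}$ and $w\gamma\in\mathcal W$. So Proposition \ref{prop:key} applies to $x\otimes\xi$ and $y$. For $w\in\mathcal W$, exactly one of $w$ and $wz$ ends with a group letter, so the last sum in that proposition equals $\|\eta\|^2$. Moreover
\begin{equation*}
\langle y,(1+A^2)y\rangle=\langle\eta,(2+H)\eta\rangle,\qquad\langle y,Ays\rangle=2\re\langle\eta,Z^*\eta\chi\rangle,
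\end{equation*}
because $\A s\subset\A z$ and $zs=\chi$. This proves \eqref{eq:unitarykey}.

For (1), take $\eta=x\otimes v$ and use $|h(x^*x\chi)|\leqslant2h(x^*x)$ and $\|Zv\|\leqslant\epsilon\|v\|$. For (2), we have $K=\C$ and \eqref{eq:unitarykey} reads $2\re h(\eta^*x)\leqslant\psi(x^*x)+h(\eta^*\eta\,m_{\zeta,\epsilon})$. Let $\eta$ tend to $xm_{\zeta,\epsilon}^{-1}$.
\end{proof}

\begin{prop}\label{prop:upper}
Fix $R>0$ and an integer $j\geqslant1$. Let $\varphi_N$ be central states, let $k$ and $l$ depend on $N$ with $1\leqslant k\leqslant jl$, and set $\beta=\PP(H_k\leqslant R)$. Then, as $N\to\infty$,
\begin{equation*}
1-\D\big(\varphi_N^{*(k+4l)}\big)\geqslant\beta\big(1-(1-\beta)^{1/j}\big)^4-o(1).
\end{equation*}
\end{prop}

\begin{proof}
Fix $\epsilon$, then $V\geqslant V(\epsilon)$ with $RV^{-4}\leqslant\epsilon^2$. Let $\Pi$ and $\Pi'$ be the spectral projections of $(|T|/N)^{\otimes l}$ and $(|T^*|/N)^{\otimes l}$ for the interval $[0,1/V]$. Consider the vector
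\begin{equation*}
v=\one_{[0,R]}(H_k)\xi^{\otimes k}\otimes(\Pi\xi^{\otimes l})^{\otimes2}\otimes(\Pi'\xi^{\otimes l})^{\otimes2}.
\end{equation*}
The two factors $\Pi$ ensure that $v\in K_V$, and the two factors $\Pi'$ that $v\in\pi(z)K_V$. They also give $\langle v,H_{k+4l}v\rangle\leqslant RV^{-4}\|v\|^2$. By Lemma \ref{lem:unitarykey}(1),
\begin{equation*}
1-\D\big(\varphi_N^{*(k+4l)}\big)\geqslant(1-8\epsilon)\beta\alpha^2\alpha'^2,\qquad\text{where }\alpha=\|\Pi\xi^{\otimes l}\|^2,\ \alpha'=\|\Pi'\xi^{\otimes l}\|^2 .
\end{equation*}

The variables $Y_i/N$ are independent and lie in $[0,1]$. If $j$ consecutive blocks of $l$ of them all have product larger than $1/V$, then $A_k>NV^{-j}$. Since $A_k^2\leqslant H_k$ and $u\mapsto u/(u+N)$ is operator monotone,
\begin{equation*}
(1-\alpha)^j\leqslant\PP(A_k>NV^{-j})\leqslant\Big(1+\frac{V^{2j}}N\Big)\E\frac{H_k}{H_k+N}\leqslant1-\beta+o(1).
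\end{equation*}
The same bound holds for $\alpha'$, and $\epsilon$ is arbitrary.
\end{proof}

\subsection{Lower bound and the cut-off criterion}

Lemma \ref{lem:singular}, applied to $\chi$ and $\chi^*$, shows that for every central state and all $k$ and $R$,
\begin{equation}\label{eq:lower}
\big(1-\D(\varphi^{*k})\big)^{1/2}\leqslant\PP(H_k\leqslant R)^{1/2}+\sqrt{50/R}.
\end{equation}
Combining the two bounds yields the criterion.

\begin{thm}\label{thm:criterion}
Let $\varphi_N$ be arbitrary central states on $U_N^+$ and let $k_N\to\infty$. The walks have a cut-off at $k_N$ if and only if, for every $\epsilon\in(0,1)$, the variables $H_{\lfloor(1-\epsilon)k_N\rfloor}$ tend to infinity in probability and the variables $H_{\lfloor(1+\epsilon)k_N\rfloor}$ are tight.
\end{thm}

\begin{proof}
Let $k$ be of order $k_N$ and $l=\lfloor\epsilon k_N/10\rfloor$, so that $k/l$ is bounded. By \eqref{eq:lower}, if $H_k\to\infty$ in probability then $\D(\varphi_N^{*k})\to1$, and if $\D(\varphi_N^{*k})\to0$ then $H_k$ is tight. By Proposition \ref{prop:upper}, if $H_k$ is tight then $\D(\varphi_N^{*(k+4l)})\to0$, and if $\D(\varphi_N^{*(k+4l)})\to1$ then $H_k\to\infty$ in probability. Since $4l\leqslant\epsilon k_N/2$ and the distance is non-increasing, these four implications give the theorem.
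\end{proof}

\begin{cor}\label{cor:lln}
Let $\varphi_N$ be central states on $U_N^+$.
\begin{enumerate}
\item Assume that $\varphi_N=\E\varphi_t$ is a mixture, and let $t_1,t_2,\dots$ be independent copies of $t$, whose law may depend on $N$. There is a cut-off at $k_N\to\infty$ if and only if
\begin{equation*}
\frac1{\ln N}\sum_{j\leqslant k_N}\ln\frac N{|t_j|}\longrightarrow1\quad\text{in probability}.
\end{equation*}
\item In general, let $\Lambda$ be whichever of $1-\chi^*\chi/N^2$ and $1-\chi\chi^*/N^2$ has the smaller expectation, and call this expectation $\lambda_N$. If $\lambda_N>0$ and $\varphi_N(\Lambda^2)=o(\lambda_N/\ln N)$, there is a cut-off at $2\ln(N)/\lambda_N$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $S(u)$ be the sum over $j\leqslant uk_N$, divided by $\ln N$. Then $H_{\lfloor uk_N\rfloor}=2N^{2(1-S(u))}$. If $S(1)\to1$, taking Laplace transforms shows that $S(u)\to u$ for all $u>0$, and Theorem \ref{thm:criterion} gives the cut-off.

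Conversely, assume the cut-off. For every $\epsilon$, with probability tending to $1$, we have $S(1-\epsilon)\leqslant1$ and $S(1+\epsilon)\geqslant1-\epsilon$. By independence, $\PP(S(\frac1{2j})>\frac1j)^j\leqslant\PP(S(\frac12)>1)\to0$ for each integer $j$. So with probability tending to $1$, $S(1)$ is within $1/j$ of both $S(1-\frac1{4j})$ and $S(1+\frac1{4j})$. Hence $S(1)\to1$.

(2) The expectation of $H_k$ is at most $2N^2e^{-k\lambda_N}$, which gives the tightness. Also $H_k\geqslant N^2\prod_{j\leqslant k}(1-\Lambda_j)$, where the $\Lambda_j$ are independent copies of $\Lambda$. For $k=O(\ln(N)/\lambda_N)$, both $\sum\Lambda_j^2$ and $\sum\Lambda_j-k\lambda_N$ tend to $0$ in probability. The product therefore tends to infinity in probability when $k\leqslant2(1-\epsilon)\ln(N)/\lambda_N$. So does $H_k$, by operator monotonicity of $u\mapsto u/(1+u)$.
\end{proof}

\subsection{Limit profiles}

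The pair $(\A,h)$ does not depend on $N$, so we can compare the densities of the walks in the single space $L^1(M)$. Put $f_\zeta=m_\zeta^{-1}$ for $\zeta\in\C$ and $f_\infty=0$. By \eqref{eq:meixner}, $h(f_\zeta)=\min(1,b^{-2})$ with $b=\sqrt2|\zeta|$. For a random point $\zeta$ of the Riemann sphere, define
\begin{equation*}
F(\zeta)=h\big((1-\E f_\zeta)_+\big).
\end{equation*}
This number is unchanged when $\zeta$ is multiplied by a constant of modulus one. For a deterministic $\zeta$ it equals
\begin{equation*}
F_0(b)=\int_{-2}^2\Big(1-\frac1{1+b^2-bs}\Big)_+\dd\msc(s).
\end{equation*}
Let $\omega_\zeta$ be the functional $\chi_\sigma\mapsto\zeta^\sigma$. It is a bounded state by the remark following Lemma \ref{lem:variance}.

\begin{lem}\label{lem:limit}
If $\lambda$ is a finite measure with compact support in $\C$ and $\omega=\int\omega_\zeta\,\dd\lambda$, then $f_\omega=\int f_\zeta\,\dd\lambda$.
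\end{lem}

\begin{proof}
The rules \eqref{eq:fusion} give $\omega_\zeta(xm_\zeta)=h(x)$. By Lemma \ref{lem:soft}(3) we get $f_{\omega_\zeta}=f_\zeta$, so $f_\omega\geqslant\int f_\zeta\,\dd\lambda$. It remains to compare the traces.

Let $C$ be a completion to which all the $\omega_\zeta$ with $\zeta$ in the support of $\lambda$ extend. Let $(e_n)$ be an approximate unit of the kernel $I$ of $C\to M$. We claim that $\lim_n\omega_\zeta(e_n)\geqslant1-h(f_\zeta)$. For $b=1$ the right-hand side is $0$. For $b\neq1$, the element $m_\zeta$ is invertible in $M$. Choose a continuous function $c$, with values in $[0,1]$ and $c(0)=1$, vanishing on the spectrum of $m_\zeta$ in $M$. Then $c(m_\zeta)\in I$, and $\omega_\zeta(c(m_\zeta))=1-h(f_\zeta)$ by Lemma \ref{lem:soft}(3). This proves the claim. Integrating it, we see that the singular part of $\omega$ has mass at least $\int(1-h(f_\zeta))\,\dd\lambda$.
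\end{proof}

\begin{thm}\label{thm:profile}
We have $\|\varphi_N^{*k_N}-h\|_{TV}\to F(\zeta)$ in each of the following cases.
\begin{enumerate}
\item The $\varphi_N$ are arbitrary central states, $k_N\geqslant4$, $\zeta$ is a bounded complex random variable, and $\varphi_N^{*k_N}(\chi_\sigma)\to\E\zeta^\sigma$ for every $\sigma$.
\item The $\varphi_N$ are mixtures, $k_N\geqslant2$, the variable $\zeta_N=N\prod_{j\leqslant k_N}(t_j/N)$ converges in law to $\zeta$ on the Riemann sphere, and $\zeta_N/N\to0$ in probability. The last condition is automatic if $\zeta$ is almost surely finite.
\end{enumerate}
\end{thm}

\begin{proof}
Write $k=k_N$ and $\psi_N=\varphi_N^{*k}$.

(1) Lemmas \ref{lem:soft}(1) and \ref{lem:limit} give $\liminf\D(\psi_N)\geqslant F(\zeta)$. For the upper bound, write $k=k_1+\dots+k_4$ with $k/7\leqslant k_i\leqslant k/2$. We regard $\psi_N$ as the convolution of the four states $\phi_i=\varphi_N^{*k_i}$, realized by $(T_i,\xi_i)$. Put $N_i=N^{1-k_i/k}$, so that $N^{1/2}\leqslant N_i\leqslant N^{6/7}$ and $\prod_iN_i=N^3$.

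The dimension of $\chi_\sigma$ is equivalent to $N^{|\sigma|}$, so \eqref{eq:conv} gives $\phi_i(\chi_\sigma)=O(N_i^{|\sigma|})$. Since $\chi^\sigma-\chi_\sigma$ is a fixed combination of shorter characters, $\phi_i(\chi^\sigma)=\phi_i(\chi_\sigma)+O(N_i^{|\sigma|-1})$. Hence
\begin{equation}\label{eq:moments}
\langle\xi,Z^\sigma\xi\rangle=N^{-3|\sigma|}\prod_{i=1}^4\phi_i(\chi^\sigma)\longrightarrow\E\zeta^\sigma .
\end{equation}
Fix $\epsilon$ and $V=V(\epsilon)$. Let $\Pi$ be the tensor product of the spectral projections of $|T_1|$, $|T_2|$, $|T_3^*|$ and $|T_4^*|$ for $[0,N/V]$. Its range lies in $K_V'$. By Markov's inequality, for every $n$,
\begin{equation*}
\big\|\one_{(N/V,\infty)}(|T_i|)\,T_i^\sigma\xi_i\big\|\leqslant(V/N)^n\big\||T_i|^nT_i^\sigma\xi_i\big\|=O(N^{|\sigma|-n/7}),
\end{equation*}
and likewise for $|T_i^*|$. As $\|T_i\|\leqslant N$, it follows that
\begin{equation}\label{eq:tail}
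\|(1-\Pi)Z^\sigma\xi\|=O(N^{-n})\quad\text{for all }\sigma\text{ and }n.
\end{equation}

Let $Q(\zeta)=\sum_\sigma\zeta^\sigma Q_\sigma$ be a finite sum with $Q_\sigma\in\A$. Apply \eqref{eq:unitarykey} to $\eta=\sum_\sigma xQ_\sigma\otimes\Pi Z^\sigma\xi$. Because $h$ is a trace, the result has the form $\psi_N\geqslant h(f_N\,\cdot)$, where $f_N$ is a linear combination of the elements $Q_\sigma$, $Q_\sigma^*$ and $Q_\sigma cQ_{\sigma'}^*$ with $c\in\{1,\chi,\chi^*\}$. Its coefficients are fixed combinations of inner products between the vectors $\xi$, $\Pi Z^\sigma\xi$, $Z\Pi Z^\sigma\xi$ and $Z^*\Pi Z^\sigma\xi$. By \eqref{eq:tail} and $\|Z\|\leqslant N$, we may remove $\Pi$ in the limit. Then \eqref{eq:moments} gives
\begin{equation*}
f_N\longrightarrow\E\big[Q(\zeta)+Q(\zeta)^*-Q(\zeta)m_{\zeta,\epsilon}Q(\zeta)^*\big].
\end{equation*}
Take for $Q(\zeta)$ polynomials in $m_{\zeta,\epsilon}$ approximating its inverse, uniformly on the range of $\zeta$. We get $\limsup\D(\psi_N)\leqslant h((1-\E m_{\zeta,\epsilon}^{-1})_+)$. As $\epsilon\to0$, $\E m_{\zeta,\epsilon}^{-1}$ increases to $\E f_\zeta$ in $L^1(M)$.

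(2) Cut the steps into two sets of size at least $k/3$. For each set, the probability $p$ that $\prod(|t_j|/N)>1/V$ satisfies $p^3\leqslant\PP(|\zeta_N|/N>V^{-3})\to0$. So there are $V_N\to\infty$, with $V_N\leqslant N/2$, such that the steps are $V_N$-split with probability tending to $1$.

Fix $R$ with $\PP(|\zeta|=R)=0$. Let $\psi_N'$ be the contribution to $\psi_N=\E[\varphi_{t_1}*\dots*\varphi_{t_k}]$ of the event that the steps are $V_N$-split and $|\zeta_N|\leqslant R$. By Lemma \ref{lem:one}(3), $\psi_N'\to\E[\one_{|\zeta|\leqslant R}\,\omega_\zeta]$ pointwise. Lemmas \ref{lem:soft}(1) and \ref{lem:limit} for the lower bound, and Lemma \ref{lem:unitarykey}(2) for the upper bound, give
\begin{equation*}
\D(\psi_N')\longrightarrow h\big((1-\E[\one_{|\zeta|\leqslant R}f_\zeta])_+\big).
\end{equation*}
Lemma \ref{lem:singular}, applied to $v=\one_{|\zeta_N|>R}$ and $H=2|\zeta_N|^2$, shows that the normal part of $\psi_N-\psi_N'$ has mass at most $25/R^2+o(1)$. We conclude by letting $R\to\infty$.
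\end{proof}

For the walks of \cite{Fre18}, the measure $\nu$ does not affect the cut-off time, but it does affect the profile.

\begin{cor}
Fix $\tau>0$ and $\nu$. Let $\kappa$ be uniform on the closed subgroup of the circle generated by the ratios of points in the support of $\nu$. For every $c\in\R$ and $k=\lfloor N(\ln(\sqrt2N)+c)/\tau\rfloor$,
\begin{equation*}
\|\varphi_{N-\tau,\nu}^{*k}-h\|_{TV}\longrightarrow F\big(e^{-c}\kappa/\sqrt2\big).
\end{equation*}
\end{cor}

\begin{proof}
We have $|\zeta_N|\to e^{-c}/\sqrt2$. Up to a rotation depending on $k$, the Fourier coefficients of $\nu^{*k}$ converge to those of the law of $\kappa$. Apply Theorem \ref{thm:profile}(2) along subsequences on which the rotations converge.
\end{proof}

\subsection{Random reflections and Brownian motion}

Walks with small steps all have the same profile, whether or not they are mixtures.

\begin{cor}\label{cor:universal}
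Let $\varphi_N$ be central states such that $\tau_N=\re\varphi_N(N-\chi)>0$ and
\begin{equation*}
\varphi_N\big((N-\chi)^*(N-\chi)+(N-\chi)(N-\chi)^*\big)=o(N\tau_N/\ln N).
\end{equation*}
For every $c\in\R$ and $k=\lfloor N(\ln(\sqrt2N)+c)/\tau_N\rfloor$, we have $\|\varphi_N^{*k}-h\|_{TV}\to F_0(e^{-c})$.
\end{cor}

\begin{proof}
Let $X=\chi/N$ and $e=\varphi_N(1-X)$. By the Cauchy--Schwarz inequality, $\tau_N=o(N/\ln N)$, and any product of at least two factors $1-X$ or $1-X^*$ has expectation $o(1/k)$. Likewise $|e|^2=o(1/k)$. Hence
\begin{equation*}
\varphi_N(X^\sigma)=1-|\sigma|\re e-i\deg(\sigma)\im e+o(1/k).
\end{equation*}
By \eqref{eq:fusion}, $\chi_\sigma$ divided by its dimension is an affine combination of monomials $X^{\sigma'}$ with $\deg\sigma'=\deg\sigma$, whose coefficients are $O(N^{-2})$ for $\sigma'\neq\sigma$. It follows that
\begin{equation*}
\varphi_N^{*k}(\chi_\sigma)=(e^{-c}/\sqrt2)^{|\sigma|}\exp(-ik\deg(\sigma)\im e)+o(1).
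\end{equation*}
Apply Theorem \ref{thm:profile}(1) along subsequences on which the phase converges.
\end{proof}

A reflection of angle $\theta$ has trace $t=N-1+e^{i\theta}$, and $|N-t|^2=2\re(N-t)$. So Corollary \ref{cor:universal} applies to \emph{every} mixture of reflections other than the identity, with $\tau_N=\E(1-\cos\theta)$. The law of $\theta$ may depend on $N$ and may charge every neighbourhood of $0$. For Porod's mixture, the density of $\theta$ is proportional to $|\sin(\theta/2)|^{N-1}$ and $\tau_N=2N/(N+1)$. The distance after $\frac N2(\ln(\sqrt2N)+c)$ steps therefore tends to $F_0(e^{-c})$.

The Brownian motions of \cite{Del24} are the central convolution semigroups $(\psi_u)_{u\geqslant0}$ whose generating functional is $\chi^\sigma\mapsto-(\alpha|\sigma|+\beta\deg(\sigma)^2)N^{|\sigma|-1}$.

\begin{cor}\label{cor:brownian}
Assume that $\alpha_N>0$ and $\beta_N\ln(N)/\alpha_N\to r\in[0,\infty]$. Let $\theta$ be a centred Gaussian variable of variance $2r$, or a uniform angle if $r=\infty$. For every $c\in\R$ and $u=N(\ln(\sqrt2N)+c)/\alpha_N$,
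\begin{equation*}
\|\psi_u-h\|_{TV}\longrightarrow F\big(e^{-c+i\theta}/\sqrt2\big).
\end{equation*}
\end{cor}

\begin{proof}
The eigenvalue of the generator on the representation $\sigma$ is $-\alpha_N(|\sigma|/N+O(N^{-3}))-\beta_N\deg(\sigma)^2/N$. Thus $\psi_u(\chi_\sigma)\to(e^{-c}/\sqrt2)^{|\sigma|}\,\E e^{i\theta\deg\sigma}$. Apply Theorem \ref{thm:profile}(1) to $\psi_u=\psi_{u/4}^{*4}$.
\end{proof}

\begin{rem}
The expression given for $c\geqslant0$ in the arXiv version of \cite{Del24} is the distance between the limit laws of the single variable $\chi+\chi^*$. It agrees with ours when $r=0$, but in general it is only a lower bound. Take $r=\infty$ and let $c\to\infty$. Our profile and that expression are equivalent to $\frac14e^{-2c}\|s_1^2+s_2^2-2\|_1$ and $\frac14e^{-2c}\|s_1^2-1\|_1$ respectively, where $s_1,s_2$ are free semicircular elements. The first norm is at least $\sqrt{4/5}$, by H\"older's inequality with the second and fourth moments. The second norm is $3\sqrt3/(2\pi)<\sqrt{4/5}$.
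\end{rem}

\section{Free wreath products}\label{sec:wreath}

Let $\Gamma$ be any discrete group and $N\geqslant5$. The algebra $\O(\widehat\Gamma\wr_*S_N^+)$ of \cite{Bic} is generated by elements $u_{ij}(\gamma)$, where each map $\gamma\mapsto u_{ij}(\gamma)$ is a non-unital $*$-representation and $(u_{ij}(e))$ is a magic unitary. Put $X_\gamma=\sum_iu_{ii}(\gamma)$. The element $X_e$, whose spectrum lies in $[0,N]$, is the \emph{number of fixed points}.

By the fusion rules of \cite{Lem} (see also \cite[Sec 4]{Fre18}), $X_\gamma\mapsto s\gamma s$ embeds $(\A,h)$ in $(\B,h)$, with $\delta=\sqrt N$. The irreducible characters are the words of even degree in $s$ in which the part preceding each group letter has odd degree.

Every central state has a realization. Indeed, in its GNS space $K_0$ the function $\gamma\mapsto X_\gamma$ is positive definite. So $X_\gamma=S^*\pi(\gamma)S$ for a unitary representation $\pi$ on a space $K_1$ and an operator $S:K_0\to K_1$. Extend $\pi$ trivially to $K_1\oplus\ker S$. Extend the partial isometry in the polar decomposition of $S$ to an isometry $J:K_0\to K_1\oplus\ker S$. Then $Y=J|S|J^*$ satisfies $0\leqslant Y\leqslant\sqrt N$ and $Y\pi(\gamma)Y=JX_\gamma J^*$, as required.

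\begin{thm}\label{thm:wreathcriterion}
Let $\Gamma_N$ be arbitrary discrete groups and $\varphi_N$ arbitrary central states on $\widehat{\Gamma}_N\wr_*S_N^+$. Let $n_1,n_2,\dots$ be independent variables with the law of $X_e$ under $\varphi_N$. The walks have a cut-off at $k_N\to\infty$ if and only if
\begin{equation*}
\frac1{\ln N}\sum_{j\leqslant k_N}\ln\frac N{n_j}\longrightarrow1\quad\text{in probability}.
\end{equation*}
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:key} to $x\otimes\xi$ and $y=x\otimes v$, with $x\in\A$ and $v\in K_V$. The words $w$ and $w\gamma$ in its hypothesis have odd degree, so $y$ vanishes on them. Also $\langle y,Ays\rangle=0$ by parity, and no character ends with a group letter. Hence
\begin{equation}\label{eq:wreathkey}
\psi\geqslant\big(2\re\langle v,\xi\rangle-(1+\epsilon)\langle v,(1+A^2)v\rangle\big)h .
\end{equation}
This gives the conclusion of Lemma \ref{lem:unitarykey}(1), with $H=A^2$ and with $K_V$ in place of $K_V'$. Lemma \ref{lem:singular} applied to $s$ gives \eqref{eq:lower} for the same $H$. The proofs of Proposition \ref{prop:upper} and Theorem \ref{thm:criterion} use nothing else, once $N$ is replaced by $\delta$ and both $|T|$ and $|T^*|$ by $Y$. Finally $H_k=N\prod_{j\leqslant k}(n_j/N)$, so the proof of Corollary \ref{cor:lln}(1) applies.
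\end{proof}

We now consider the states of \cite{Fre18}. Given $\tau\in[0,N]$ and a positive definite function $\kappa$ on $\Gamma$ with $\kappa(e)=1$, the state $\varphi_{N-\tau,\kappa}$ is realized by the GNS representation of $\kappa$ and the scalar $Y=\sqrt{N-\tau}$. Let $\M_\kappa$ be the multiplier $w\mapsto\kappa(\deg w)w$ on $\A$. Then $\varphi_{N-\tau,\kappa}^{*k}=\varphi_{N-\tau,1}^{*k}\circ\M_{\kappa^k}$.

When $\Gamma$ is finite of order $r$, put
\begin{equation*}
W=\sum_{\gamma\in\Gamma}X_\gamma,\qquad m_b=1+b-\frac b{1+rb}W .
\end{equation*}
Under $h$, $W$ has the free Poisson law of rate $1/r$ and jump size $r$.

\begin{thm}\label{thm:wreathprofile}
Fix $\Gamma$ and let $\psi_N=\varphi_{N-\tau_N,\kappa_N}^{*k_N}$. Assume that $k_N\geqslant2$ and $N(1-\tau_N/N)^{k_N}\to b\in(0,\infty)$.
\begin{enumerate}
\item If $\Gamma$ is infinite, then $\|\psi_N-h\|_{TV}\to b/(1+b)$.
\item If $\Gamma$ is finite and $\kappa_N^{k_N}\to\kappa$ pointwise, then $\|\psi_N-h\|_{TV}\to h\big((1-\M_{\bar\kappa}(m_b^{-1}))_+\big)$.
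\end{enumerate}
\end{thm}

\begin{proof}
Here $A$ is a scalar $a_N$, which tends to $a=\sqrt b$. Cutting the steps in two halves shows that they are $V_N$-split for some $V_N\to\infty$ with $2V_N\leqslant\delta$. By Lemma \ref{lem:one}(3), for each character $w$,
\begin{equation}\label{eq:wreathmoments}
\psi_N(w)=\kappa_N(\deg w)^{k_N}a^{|w|}+o(1).
\end{equation}

(1) Taking for $v$ the best multiple of $\xi$ in \eqref{eq:wreathkey} gives $\psi_N\geqslant h/((1+\epsilon)(1+a_N^2))$. Thus $\limsup\D(\psi_N)\leqslant b/(1+b)$.

For the lower bound, choose distinct $\gamma_1,\dots,\gamma_n\neq e$ and set $x_n=\frac1n\sum_is\gamma_iP_2\gamma_i^{-1}s\in\A$. The elements $\gamma_iP_2\gamma_i^{-1}$ are free and centred. Voiculescu's inequality $\|\sum y_i\|_\infty\leqslant\max\|y_i\|_\infty+2(\sum\|y_i\|_2^2)^{1/2}$ for such elements \cite{Voi} gives $\|x_n\|_\infty=O(n^{-1/2})$. All the words in $x_n$ and $x_n^2$ satisfy $\deg w=e$. Using $s^2=P_2+1$ and \eqref{eq:wreathmoments}, we find as $N\to\infty$
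\begin{equation*}
\psi_N(x_n)\to b^2,\qquad\psi_N(x_n^2)\to b^4+b^3+O(1/n).
\end{equation*}
Apply Lemma \ref{lem:soft}(2) to $x=1-x_n/(b+b^2)$, and let $N\to\infty$ and then $n\to\infty$. We obtain $\limsup h(f_{\psi_N})\leqslant1/(1+b)$, hence $\liminf\D(\psi_N)\geqslant b/(1+b)$.

(2) Put $\Sigma=\sum_\gamma\gamma$, so that $W=s\Sigma s$. Let $\omega$ be the state $w\mapsto a^{|w|}$ on $\B$. We have $\omega(ws)=(a+1/a)\omega(w)$ if the word $w$ ends with some $P_n$, and $\omega(ws)=a\,\omega(w)$ otherwise. It follows that $\omega(w\Sigma s)=(ra+1/a)\omega(w)$ when $|w|$ is odd. For a character $w$ we deduce
\begin{equation*}
\omega(wW)=(ra+1/a)\big((a+1/a)\omega(w)-h(w)/a\big),
\end{equation*}
that is, $\omega(wm_b)=h(w)$. By Lemma \ref{lem:soft}(3), the restriction of $\omega$ to $\A$ has $f_\omega=m_b^{-1}$. In particular $m_b\geqslant0$ in $M$.

Let $C$ be the completion of $\A$ for the representations in which every $X_\gamma$ has norm at most a large fixed constant. The map $X_\gamma\mapsto\gamma\otimes X_\gamma$ extends to a $*$-homomorphism $C\to C^*(\Gamma)\otimes C$. So $\M_\phi$ is positive on $C$ for every positive definite $\phi$. It preserves $h$ when $\phi(e)=1$, and then $h(f\M_\phi(x))=h(\M_{\bar\phi}(f)x)$.

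We claim that $\omega_s\circ\M_\kappa$ is singular. Let $E=\M_{\one_{\{e\}}}$, the conditional expectation onto the component of degree $e$. Since $r\one_{\{e\}}-1$ is positive definite, $x\leqslant rE(x)$ for $x\geqslant0$. Choose $0\leqslant x_n\leqslant1$ in $C$ with $h(x_n)\to0$ and $\omega_s(x_n)\to\omega_s(1)$. Set $y_n=E(x_n)(E(x_n)+\epsilon)^{-1}$. Then $y_n$ is fixed by $\M_\kappa$ and $h(y_n)\to0$. By operator monotonicity, $x_n/(1+r\epsilon)\leqslant y_n\leqslant1$. As $\epsilon$ is arbitrary, the claim follows. Consequently $f_{\omega\circ\M_\kappa}=\M_{\bar\kappa}(m_b^{-1})$. The lower bound now follows from \eqref{eq:wreathmoments} and Lemma \ref{lem:soft}(1).

For the upper bound, first take $\kappa_N=1$, so that $K=\C$. Put $b_N=a_N^2$ and $\lambda=a_N/(1+rb_N)$. For $x,\eta\in\A$, apply Proposition \ref{prop:key} to $y=\eta+\eta'$ with $\eta'=\lambda\eta s\Sigma$. The hypothesis holds because $\eta$ is supported on words of even degree and $\eta'$ is right $\Gamma$-invariant. We have
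\begin{equation*}
\|\eta'\|^2=r\lambda^2h(\eta^*\eta W),\qquad\langle y,ys\rangle=2\lambda h(\eta^*\eta W),\qquad\sum_{w\neq1\text{ root}}|y(w)|^2=\Big(1-\frac1r\Big)\|\eta'\|^2 .
\end{equation*}
The proposition therefore reads $2\re h(\eta^*x)\leqslant\psi_N(x^*x)+h(\eta^*\eta\,m)$, where
\begin{equation*}
m=m_{b_N}+\epsilon(1+b_N)(1+r\lambda^2W).
\end{equation*}
This element is positive and invertible in $M$. Letting $\eta$ tend to $xm^{-1}$ gives $\psi_N\geqslant h(m^{-1}\,\cdot)$. For general $\kappa_N$, we compose this inequality with $\M_{\kappa_N^{k_N}}$. It remains to let $N\to\infty$ and then $\epsilon\to0$.
\end{proof}

For fixed $\tau>0$ and $k_N=\lfloor N(\ln N+c)/\tau\rfloor$, the theorem applies with $b=e^{-c}$ for every $c\in\R$. When $\Gamma$ is infinite, the profile is $1/(1+e^c)$. When $\Gamma$ is finite and $\kappa_N=\phi$ is fixed, the limit points of $\phi^k$ are characters of the subgroup $\Gamma_0=\{|\phi|=1\}$, extended by zero. Such a character acts by a trace-preserving automorphism on the range of $\M_{\one_{\Gamma_0}}$. The profile is therefore given by (2) with $\kappa=\one_{\Gamma_0}$.

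Finally, the Brownian motion $(\psi_u)$ of \cite{Del26} on $H_N^{r+}=\widehat{\Z}_r\wr_*S_N^+$ is the pointwise limit of $\varphi_{N-u/k,1}^{*k}$ as $k\to\infty$. The following formula was proved there for $c>0$.

\begin{cor}
For every $c\in\R$, with $u=N(\ln(\sqrt rN)+c)$ and $b=e^{-c}/\sqrt r$,
\begin{equation*}
\|\psi_u-h\|_{TV}\longrightarrow h\big((1-m_b^{-1})_+\big).
\end{equation*}
\end{cor}

\begin{proof}
We have $\psi_u(w)\to b^{|w|/2}=\omega(w)$ for each character $w$, so Lemma \ref{lem:soft}(1) gives the lower bound. By the same lemma at fixed $N$, we can choose $k_N$ so large that $\D(\psi_u)\leqslant\D(\varphi_{N-u/k_N,1}^{*k_N})+1/N$ and $N(1-u/(k_NN))^{k_N}\to b$. Theorem \ref{thm:wreathprofile}(2) then gives the upper bound.
\end{proof}

\end{document}
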